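\documentclass[a4paper,12pt]{article}

\usepackage{amsthm, amsmath, amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{enumitem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\cx}{\le_{\mathrm{cx}}}
\DeclareMathOperator{\law}{law}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\title{Twisted Moment Measures: An isomorphic form of the infimum convolution conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

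\begin{document}

\maketitle

\begin{abstract}
\noindent We prove the infimum convolution inequality of Lata{\l}a and Wojtaszczyk, with the optimal cost and the dimension-free constant $24/\varepsilon$, for a class of log-concave measures which we call $\varepsilon$-twisted. Their potentials are more convex than $\varepsilon$ times the dual potential of their own moment map. Such measures can be constructed from any even log-concave measure $\mu$ on $\R^n$. We obtain a log-concave measure which satisfies the inequality, is dominated by $\mu$ in convex order, and has relative entropy at most $C\varepsilon n$ with respect to $\mu$. As an application, every symmetric convex body contains a symmetric convex body with at least $(1-\delta)^n$ of its volume on which the conjectured optimal concentration inequality holds with constant $C/\delta$. This settles an isomorphic form of the conjecture. The conjecture for the unperturbed measure is not proved here.
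\end{abstract}

\section{Introduction}
\noindent Infimum convolution inequalities are one of the basic tools for concentration of measure in high dimensions. They were introduced by Maurey \cite{Mau91} under the name property $(\tau)$, in order to explain Talagrand's two-level concentration for the exponential measure \cite{Tal91}. They are dual to transport-entropy inequalities, see \cite{BGL01, Vil09}. Lata{\l}a and Wojtaszczyk \cite{LW08} observed that for an even measure no convex cost can exceed the Cram\'er transform. They conjectured that for even log-concave measures this bound is attained up to a universal dilation. In geometric terms, a set of measure $1/2$, enlarged by a universal multiple of the $L_p$-centroid body, should have measure at least $1-\e^{-p}$. They proved this for product measures and for uniform measures on $\ell_r$-balls.

Very recently several consequences of this conjecture have been established. The Kannan--Lov\'asz--Simonovits conjecture was proved in \cite{SZ26, BKL26, BK26}, see also \cite{Mil26}. The logarithmic Sobolev inequality for subgaussian log-concave measures was obtained in \cite{OAI26}, and the comparison of weak and strong moments in \cite{Zha26}. The first two results concern a Euclidean metric and the third concerns the upper tail of a norm. The conjecture asks for arbitrary sets and for the non-Euclidean geometry of the centroid bodies at the same time. To our knowledge it is open.

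In this work we consider its isomorphic form, in which one may perturb the measure by an amount that is small on the exponential scale. The model for such a statement is Klartag's solution of the isomorphic slicing problem \cite{Kla05, Kla06}, see also the inner regularization in \cite{KM12}. Klartag's perturbations are small in the Banach--Mazur distance, whereas ours are small only in entropy or volume. We first prove the conjectured inequality for a class of measures defined through the moment map of \cite{BB13, CK15} (Theorem \ref{thm:main}). Then we show that every even log-concave measure is close to this class (Theorem \ref{thm:measures}). Finally we find in every symmetric convex body a convex body of almost the same volume radius with optimal concentration (Theorem \ref{thm:bodies}). All constants are independent of the dimension, but they blow up as the perturbation tends to zero. None of the recent theorems quoted above is used.

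Convexity of a potential yields a transport inequality whose cost is a Bregman divergence \cite{BL00, CGH04}. This cost depends on the position, and the difficulty is to replace it by its average. To do so we move two independent points in opposite directions, keeping their sum fixed. The velocity of each point is then controlled by the convexity of the potential at the \emph{other} point, which stays almost independent of it. Conditioning on the sum of two copies is familiar from \cite{DKS01, BBN03}. Conditional displacement convexity is combined with information bounds, in a different way, in \cite{Zha26}. For the Poincar\'e inequality, averaging of the curvature goes back to Veysseire \cite{Vey10}.

\section{The optimal cost and the centroid bodies}
\noindent In this section we fix the notation and reduce the inequalities of \cite{LW08} to a transport inequality.

A log-concave measure is a probability measure on $\R^n$ with a density $\e^{-V}$, where $V\colon\R^n\to(-\infty,\infty]$ is convex. We write $f^*$ for the Legendre transform of $f$ and $H(\nu|\rho)$ for the relative entropy. For a lower semicontinuous $c\colon\R^n\to[0,\infty]$ let
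\[
	\cT_c(\nu_0,\nu_1)=\min\{\E\, c(Y-X) : X\sim\nu_0,\ Y\sim\nu_1\}.
\]
By Kantorovich duality, $\cT_c(\nu_0,\nu_1)$ is the supremum of $\int g\,\rmd\nu_1-\int f\,\rmd\nu_0$ over bounded Lipschitz functions with $g(y)-f(x)\le c(y-x)$, see \cite[Chapter 5]{Vil09}. We write $\rho\cx\mu$ if $\int F\,\rmd\rho\le\int F\,\rmd\mu$ for all convex $F\colon\R^n\to\R$. The letters $C,C_0,C_1,\dots$ and $c_0$ denote positive universal constants.

\begin{definition}
Let $\rho$ be an even log-concave measure and $N\sim\rho$. Put
\[
	\Lambda_\rho(\eta)=\log\E\,\e^{\ip{\eta}{N}},\quad \eta\in\R^n .
\]
The function $\Lambda_\rho^*$ is the Cram\'er transform of $\rho$. For $p\ge2$ the centroid body $Z_p(\rho)=Z_p(N)$ is the convex body with support function $\theta\mapsto\|\ip{\theta}{N}\|_p$. The measure $\rho$ satisfies $\mathrm{IC}(\beta)$ if
\[
	\int \e^{Qf}\,\rmd\rho\int \e^{-f}\,\rmd\rho\le 1,\qquad Qf(y)=\inf_{x}\Bigl\{f(x)+\Lambda_\rho^*\Bigl(\frac{y-x}{\beta}\Bigr)\Bigr\},
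\]
for all bounded Borel functions $f$.
\end{definition}

The infimum convolution conjecture \cite{LW08} states that every even log-concave measure satisfies $\mathrm{IC}(C)$. It is convenient to work with the following property.

\begin{definition}
Let $\kappa\ge1$. An even log-concave measure $\rho$ satisfies $\mathrm{T}(\kappa)$ if
\[
	\cT_{\Lambda_\rho^*(\cdot/16)}(\nu_0,\nu_1)\le\kappa\bigl(H(\nu_0|\rho)+H(\nu_1|\rho)\bigr)
\]
for all probability measures $\nu_0,\nu_1$.
\end{definition}

\begin{lemma}\label{lem:TtoIC}
Assume that $\rho$ satisfies $\mathrm{T}(\kappa)$. Then:
\begin{enumerate}[label=\textit{(\roman*)}]
\item $\rho$ satisfies $\mathrm{IC}(16\kappa)$.
\item If $p\ge2$ and $A,B$ are Borel sets with $\rho(A)\rho(B)\ge\e^{-3p}$, then $B$ meets $A+128\e\kappa Z_p(\rho)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $c=\Lambda_\rho^*(\cdot/(16\kappa))$. Since $\Lambda_\rho^*$ is convex and vanishes at zero, we have $\cT_c(\nu_0,\nu_1)\le H(\nu_0|\rho)+H(\nu_1|\rho)$. For (i) let $\nu_0$ and $\nu_1$ be proportional to $\e^{-f}\rho$ and $\e^{Qf}\rho$. Then
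\[
	\log\int \e^{Qf}\,\rmd\rho+\log\int \e^{-f}\,\rmd\rho=\int Qf\,\rmd\nu_1-\int f\,\rmd\nu_0-H(\nu_0|\rho)-H(\nu_1|\rho)\le0 .
\]
For (ii) let $\nu_0$ and $\nu_1$ be the normalized restrictions of $\rho$ to $A$ and $B$. Then $\cT_c(\nu_0,\nu_1)\le3p$, so $c(y-x)\le 3p$ for some $x\in A$ and $y\in B$. By Lemma \ref{lem:tails} below, $\{\Lambda_\rho^*\le3p\}\subset 8\e Z_p(\rho)$.
\end{proof}

\section{Twisted moment measures}
\noindent In this section we introduce the class of measures for which we prove the conjecture, and we derive the one estimate on the moment map that is needed.

\begin{definition}\label{def:twisted}
Let $\rho$ be an even log-concave measure with compact support. A convex function $\varphi\colon\R^n\to\R$ with $\int\e^{-\varphi}\,\rmd z<\infty$ is a \emph{moment potential} of $\rho$ if $\nabla\varphi$ maps the probability measure proportional to $\e^{-\varphi}\,\rmd z$ to $\rho$. For $0<\varepsilon\le1$ we call $\rho$ \emph{$\varepsilon$-twisted} if its density is $\e^{-W}$ with
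\[
	W=\varepsilon\psi+U,\qquad \psi=\varphi^*,
\]
where $\varphi$ is a moment potential of $\rho$ and $U\colon\R^n\to(-\infty,\infty]$ is convex.
\end{definition}

A moment potential always exists \cite{CK15}, so the restriction lies in the convexity of $U$. Note that $U$ is otherwise arbitrary and may take the value $\infty$.

Fix a moment potential $\varphi$ of $\rho$. Let $Z$ have density proportional to $\e^{-\varphi}$ and let $N=\nabla\varphi(Z)\sim\rho$. Then $Z\in\partial\psi(N)$. Since $\rho$ is absolutely continuous, $\psi$ is almost surely differentiable at $N$, and $Z=\nabla\psi(N)$. At points $x$ where $\psi$ is differentiable we set
\begin{align*}
	D(y,x)&=\psi(y)-\psi(x)-\ip{\nabla\psi(x)}{y-x},\\
	B(x,\eta)&=\varphi(\nabla\psi(x)+\eta)-\varphi(\nabla\psi(x))-\ip{\eta}{x}.
\end{align*}
Both quantities are nonnegative, the second one because $x\in\partial\varphi(\nabla\psi(x))$.

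\begin{lemma}\label{lem:young}
For all such $x$ and all $y,\eta\in\R^n$ we have
\[
	\ip{\eta}{y-x}\le B(x,\eta)+D(y,x).
\]
\end{lemma}

\begin{proof}
Put $z=\nabla\psi(x)$. Subtract the identity $\ip{z}{x}=\varphi(z)+\psi(x)$ from the inequality $\ip{z+\eta}{y}\le\varphi(z+\eta)+\psi(y)$ and rearrange.
\end{proof}

The Hessian of a moment potential is a Stein kernel \cite{Fat19}, so its mean is the covariance of $\rho$. The next lemma is a nonlinear counterpart of this fact.

\begin{lemma}\label{lem:expmoment}
For every $\eta\in\R^n$ we have
\[
	\int\exp\bigl(\tfrac12B(x,\eta)\bigr)\,\rmd\rho(x)\le\exp\bigl(\Lambda_\rho(2\eta)\bigr).
\]
\end{lemma}

\begin{proof}
We may assume $\int\e^{-\varphi}\,\rmd z=1$. The left hand side equals $\int\e^{b(z)/2-\varphi(z)}\,\rmd z$, where
\[
	b(z)=\varphi(z+\eta)-\varphi(z)-\ip{\eta}{\nabla\varphi(z)} .
\]
For almost every $z$ the function $\varphi$ is differentiable at $z$ and $z\pm\eta$. The convex function $g(s)=\varphi(z+s\eta)$ then satisfies
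\[
	2\bigl(g(1)-g(0)\bigr)\le2g'(1),\qquad g(-1)-g(0)\le-g'(-1),\qquad -g'(0)\le-g'(-1).
\]
The sum of these three inequalities reads
\[
	b(z)-2\varphi(z)\le\bigl[2\ip{\eta}{\nabla\varphi}-\varphi\bigr](z+\eta)+\bigl[-2\ip{\eta}{\nabla\varphi}-\varphi\bigr](z-\eta).
\]
By the Cauchy--Schwarz inequality and translation invariance of the Lebesgue measure,
\[
	\int\e^{b/2-\varphi}\,\rmd z\le\Bigl(\int\e^{2\ip{\eta}{\nabla\varphi}-\varphi}\,\rmd z\Bigr)^{1/2}\Bigl(\int\e^{-2\ip{\eta}{\nabla\varphi}-\varphi}\,\rmd z\Bigr)^{1/2}.
\]
Since $\rho$ is even, both integrals on the right equal $\exp(\Lambda_\rho(2\eta))$.
\end{proof}

\section{Transport along the fibres of the sum}
\noindent Throughout this section $\rho$ is $\varepsilon$-twisted, with $W$, $\varphi$ and $\psi$ as in Definition \ref{def:twisted}, and $\Lambda=\Lambda_\rho$. We fix probability measures $\nu_0,\nu_1$ with
\[
	H:=H(\nu_0|\rho)+H(\nu_1|\rho)<\infty .
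\]
We connect both of them to a common measure and estimate the velocity along the way.

\subsection{The interpolation}
\noindent Let $X_0\sim\nu_0$ and $X_0'\sim\nu_1$ be independent and put $S=X_0+X_0'$. Let $P_s$ be the conditional law of $X_0$ given $S=s$. The corresponding conditional law under $\rho\otimes\rho$ is
\[
	\rmd m_s(x)=\frac{\e^{-W(x)-W(s-x)}}{(\e^{-W}*\e^{-W})(s)}\,\rmd x .
\]
The chain rule for the relative entropy gives
\begin{equation}\label{eq:chain}
	H=H(\nu_0*\nu_1|\rho*\rho)+\E\,H(P_S|m_S).
\end{equation}
In particular, for almost every $s$ the measures $P_s$ and $m_s$ are absolutely continuous and compactly supported. Choose $X_1$ such that, given $S=s$, the pair $(X_0,X_1)$ is the optimal coupling of $P_s$ and $m_s$ for the quadratic cost. This coupling depends measurably on $s$, see \cite[Corollary 5.22]{Vil09}. For $0\le t\le1$ put
\[
	v=X_1-X_0,\qquad X_t=X_0+tv,\qquad X_t'=S-X_t=X_0'-tv .
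\]
The measure $m_s$ is invariant under $x\mapsto s-x$. Therefore
\begin{equation}\label{eq:meet}
	\law(X_1)=\law(X_1').
\end{equation}
Almost surely all the points $X_t$ and $X_t'$ lie in the convex set $\{W<\infty\}$. Hence
\[
	G_t=(1-t)\psi(X_0)+t\psi(X_1)-\psi(X_t)
\]
is finite and nonnegative. We define $G_t'$ in the same way from $(X_t')$.

\begin{lemma}\label{lem:entropy}
For $0\le t\le1$ we have
\[
	H\bigl(\law(X_t,X_t')\,\big|\,\rho\otimes\rho\bigr)\le H\qquad\text{and}\qquad \E(G_t+G_t')\le\frac{(1-t)H}{\varepsilon}.
\]
In particular, the laws of $X_t$ and $X_t'$ are absolutely continuous with respect to $\rho$.
\end{lemma}

\begin{proof}
Fix $s$ with $H(P_s|m_s)<\infty$ and let $P_{s,t}$ be the conditional law of $X_t$. By McCann's theorem \cite{McC97}, $P_{s,t}$ has a density $p_t$ and $t\mapsto\int p_t\log p_t\,\rmd x$ is convex. We have
\[
	H(P_{s,t}|m_s)=\int p_t\log p_t\,\rmd x+\E\bigl[W(X_t)+W(X_t')\,\big|\,S=s\bigr]+\log(\e^{-W}*\e^{-W})(s).
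\]
The first two terms are bounded from below, because the support is compact and $W$ is bounded from below. Hence they are finite at $t=0$ and $t=1$. The convexity of $U$ gives
\[
	W(X_t)+\varepsilon G_t\le(1-t)W(X_0)+tW(X_1),
\]
and the same holds for $X_t'$. Since $P_{s,1}=m_s$, we obtain
\[
	H(P_{s,t}|m_s)+\varepsilon\,\E[G_t+G_t'\,|\,S=s]\le(1-t)H(P_s|m_s).
\]
Integrate with respect to $s$. The second assertion follows from \eqref{eq:chain}. Since $X_t+X_t'=S$, the relative entropy in the first assertion equals $H(\nu_0*\nu_1|\rho*\rho)+\E H(P_{S,t}|m_S)$, and this is at most $H$ by \eqref{eq:chain}.
\end{proof}

Thus, for each $t$, the function $\psi$ is almost surely differentiable at $X_t$ and at $X_t'$. We compare each point with the more distant end of its path and put
\[
	R_t=\begin{cases}D(X_1,X_t),& t\le\frac12,\\ D(X_0,X_t),& t>\frac12.\end{cases}
\]
Again $R_t'$ is defined in the same way from $(X_t')$.

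\begin{lemma}\label{lem:remainder}
We have $\int_0^1\E(R_t+R_t')\,\rmd t\le 2H/\varepsilon$.
\end{lemma}

\begin{proof}
The function $a(t)=\psi(X_t)$ is finite, convex and lower semicontinuous on $[0,1]$, hence absolutely continuous. By Fubini's theorem, almost surely $a'(t)=\ip{\nabla\psi(X_t)}{v}$ for almost every $t$. Integration by parts gives
\begin{align*}
	\int_0^1D(X_1,X_t)\,\rmd t&=\int_0^1\bigl(a(1)-a(t)-(1-t)a'(t)\bigr)\,\rmd t\\
	&=a(0)+a(1)-2\int_0^1a(t)\,\rmd t=2\int_0^1G_t\,\rmd t .
\end{align*}
Reversing time, we find the same value for $\int_0^1D(X_0,X_t)\,\rmd t$. Hence $\int_0^1R_t\,\rmd t\le4\int_0^1G_t\,\rmd t$, and likewise for $R_t'$. Now apply Lemma \ref{lem:entropy}.
\end{proof}

\subsection{The velocity}
\noindent The next proposition is the central step. The test vector may depend on the position in an arbitrary way, and yet only the averaged quantity $\Lambda$ appears in the bound.

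\begin{proposition}\label{prop:velocity}
Let $\eta\colon\R^n\to\R^n$ be bounded and Borel measurable and let $0<t<1$. Then
\begin{align*}
	\E\bigl[\ip{\eta(X_t)}{v}-4\Lambda(2\eta(X_t))\bigr]&\le4H+2\,\E R_t',\\
	\E\bigl[\ip{\eta(X_t')}{v}-4\Lambda(2\eta(X_t'))\bigr]&\le4H+2\,\E R_t .
\end{align*}
\end{proposition}

\begin{proof}
We read off the velocity from the path of the second point:
\[
	v=-\frac{X_1'-X_t'}{1-t}=\frac{X_0'-X_t'}{t}.
\]
Use the first expression and $\sigma=-1$ if $t\le\frac12$, and the second expression and $\sigma=1$ otherwise. The denominator is then at least $\frac12$. Since $B$ and $D$ are nonnegative, Lemma \ref{lem:young} at the point $X_t'$ gives
\begin{equation}\label{eq:pointwise}
	\ip{\eta(X_t)}{v}\le2B\bigl(X_t',\sigma\eta(X_t)\bigr)+2R_t' .
\end{equation}
Consider
\[
	F(x,x')=\tfrac12B(x',\sigma\eta(x))-\Lambda(2\eta(x)).
\]
This function is bounded, because $\rho$ has compact support and so $\varphi$ is Lipschitz. By Lemma \ref{lem:expmoment} and evenness of $\Lambda$ we have $\int\e^{F(x,x')}\,\rmd\rho(x')\le1$ for every $x$. Hence $\int\e^F\,\rmd(\rho\otimes\rho)\le1$. The variational formula for the entropy and Lemma \ref{lem:entropy} yield $\E F(X_t,X_t')\le H$, that is
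\[
	\E B\bigl(X_t',\sigma\eta(X_t)\bigr)\le2\,\E\Lambda(2\eta(X_t))+2H .
\]
Together with \eqref{eq:pointwise} this proves the first inequality. For the second one exchange the roles of the two points and reverse the sign of $\sigma$.
\end{proof}

\subsection{The infimum convolution inequality}
\noindent It remains to integrate Proposition \ref{prop:velocity} in time. As in \cite{BGL01} we use the Hopf--Lax formula.

\begin{theorem}\label{thm:main}
Let $0<\varepsilon\le1$. Every $\varepsilon$-twisted measure, in any dimension, satisfies $\mathrm{T}(3/(2\varepsilon))$, and hence $\mathrm{IC}(24/\varepsilon)$.
\end{theorem}

\begin{proof}
Put $\ell(w)=4\Lambda^*(w/8)$, so that $\ell^*(\eta)=4\Lambda(2\eta)$. The function $\ell$ is convex and nonnegative, vanishes at zero and is infinite outside a bounded set. For a bounded Lipschitz function $f$ let $u(0,\cdot)=f$ and
\[
	u(t,x)=\inf_w\{f(x-tw)+t\ell(w)\},\quad t>0 .
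\]
Convexity of $\ell$ gives $u(t+r,x)=\inf_w\{u(t,x-rw)+r\ell(w)\}$. It follows that $u$ is Lipschitz in $(t,x)$ and that $u(t+r,x+rw)\le u(t,x)+r\ell(w)$. Wherever $u$ is differentiable we thus have $\partial_tu+\ip{\nabla u}{w}\le\ell(w)$ for all $w$, which means
\begin{equation}\label{eq:HJ}
	\partial_tu\le-4\Lambda(2\nabla u).
\end{equation}
The laws of $X_t$ and $X_t'$ are absolutely continuous. So almost surely $u$ is differentiable at $(t,X_t)$ and at $(2-t,X_t')$ for almost every $t\in(0,1)$, and
\begin{align*}
	u(1,X_1)-u(0,X_0)&=\int_0^1\bigl(\partial_tu+\ip{\nabla u}{v}\bigr)(t,X_t)\,\rmd t,\\
	u(2,X_0')-u(1,X_1')&=\int_0^1\bigl(\partial_tu+\ip{\nabla u}{v}\bigr)(2-t,X_t')\,\rmd t .
\end{align*}
Add these identities and take expectations. The two terms at time one cancel by \eqref{eq:meet}. We insert \eqref{eq:HJ} and apply Proposition \ref{prop:velocity} with $\eta=\nabla u(t,\cdot)$ and $\eta=\nabla u(2-t,\cdot)$, set equal to zero where undefined. With Lemma \ref{lem:remainder} this gives
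\[
	\int u(2,\cdot)\,\rmd\nu_1-\int f\,\rmd\nu_0\le8H+2\int_0^1\E(R_t+R_t')\,\rmd t\le8H+\frac{4H}{\varepsilon}\le\frac{12H}{\varepsilon}.
\]
Since $u(2,y)=\inf_x\{f(x)+8\Lambda^*((y-x)/16)\}$, Kantorovich duality yields
\[
	8\,\cT_{\Lambda^*(\cdot/16)}(\nu_0,\nu_1)\le\frac{12H}{\varepsilon}.
\]
This is $\mathrm{T}(3/(2\varepsilon))$, and Lemma \ref{lem:TtoIC} gives $\mathrm{IC}(24/\varepsilon)$.
\end{proof}

\section{Construction of twisted measures}
\noindent Definition \ref{def:twisted} is self-referential, since multiplying a density by $\e^{-\varepsilon\psi}$ changes its moment potential. In this section we solve the resulting fixed point problem by maximizing a functional. It couples the relative entropy with the functional used in \cite{BB13, CK15} to construct moment potentials.

We need the functional forms of the Santal\'o and Bourgain--Milman inequalities, due to Ball \cite{Bal86} and to Klartag and V.~Milman \cite{KM05}: if $\psi$ is even and convex and $0<\int\e^{-\psi}\,\rmd x<\infty$, then
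\begin{equation}\label{eq:santalo}
	c_0^n\le\int\e^{-\psi}\,\rmd x\int\e^{-\psi^*}\,\rmd z\le(2\pi)^n .
\end{equation}
We put $C_0=2\log(8\pi/c_0)$ and note that $C_0\ge1$.

Let $0<\varepsilon\le\frac12$ and let $\mu=\e^{-V}\rmd x$ be an even log-concave measure with compact support $K$. We take $V$ even and lower semicontinuous, so that $V\ge V(0)$. Let $\cC$ be one of the two sets
\[
	\cC_0=\{\text{even probability measures on }K\},\qquad \cC_\mu=\{\rho\in\cC_0:\rho\cx\mu\}.
\]
Both are convex and weakly compact and contain $\mu$. Let $\Phi$ be the set of even convex functions $\varphi$ with $0\le\varphi\le h_K$, where $h_K$ is the support function of $K$. These functions are uniformly Lipschitz, so $\Phi$ is compact for locally uniform convergence. For $\varphi\in\Phi$ the function $\varphi^*$ is even and nonnegative, vanishes at zero and is infinite outside $K$. On $\cC\times\Phi$ we define
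\[
	J(\rho,\varphi)=-H(\rho|\mu)-\varepsilon\int\varphi^*\,\rmd\rho+\varepsilon\log\int\e^{-\varphi}\,\rmd z
\]
if the first two terms are finite, and $J(\rho,\varphi)=-\infty$ otherwise.

\begin{lemma}\label{lem:maximizer}
The functional $J$ attains a finite maximum on $\cC\times\Phi$. Every maximizer $(\rho,\varphi)$ satisfies $H(\rho|\mu)\le C_0\varepsilon n$.
\end{lemma}

\begin{proof}
Suppose $J(\rho,\varphi)>-\infty$ and put $\psi=\varphi^*$. Then $0<\int\e^{-\psi}\,\rmd x<\infty$, and the variational formula for the entropy gives
\[
	-H(\rho|\mu)-\int\psi\,\rmd\rho\le\log\int\e^{-\psi}\,\rmd\mu\le-V(0)+\log\int\e^{-\psi}\,\rmd x .
\]
By the upper bound in \eqref{eq:santalo},
\begin{equation}\label{eq:upper}
	J(\rho,\varphi)\le-(1-\varepsilon)H(\rho|\mu)+\varepsilon\bigl(n\log(2\pi)-V(0)\bigr).
\end{equation}
Next take $\psi_0=V-V(0)$ and $\varphi_0=\psi_0^*\in\Phi$. From $\psi_0(x/2)\le\psi_0(x)/2$ we get $\int\e^{\psi_0/2}\,\rmd\mu\le2^n$, so $\int\psi_0\,\rmd\mu\le n\log4$. Since $\int\e^{-\psi_0}\,\rmd x=\e^{V(0)}$, the lower bound in \eqref{eq:santalo} gives
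\begin{equation}\label{eq:lower}
	J(\mu,\varphi_0)\ge\varepsilon\bigl(n\log(c_0/4)-V(0)\bigr).
\end{equation}
By \eqref{eq:upper} and \eqref{eq:lower}, every pair with $J(\rho,\varphi)\ge J(\mu,\varphi_0)$ satisfies $H(\rho|\mu)\le C_0\varepsilon n$.

Let $(\rho_k,\varphi_k)_{k\ge1}$ be a maximizing sequence of such pairs, converging to some $(\rho,\varphi)\in\cC\times\Phi$. Put $a_k=\int\varphi_k^*\,\rmd\rho_k$ and $E_k=\{\varphi_k^*\le2a_k+1\}$. Then $\rho_k(E_k)\ge\frac12$. Since
\[
	\rho_k(E_k)\log\frac{1}{\mu(E_k)}\le H(\rho_k|\mu)+\log2,
\]
the volume of $E_k$ is bounded away from zero. As $E_k$ is a symmetric convex subset of $K$, it contains a centred Euclidean ball whose radius $r>0$ does not depend on $k$. Hence
\begin{equation}\label{eq:growth}
	\varphi_k(z)\ge\max\{0,\ r|z|-2a_k-1\}.
\end{equation}
This gives $\log\int\e^{-\varphi_k}\,\rmd z\le n\log(1+a_k)+O(1)$. On the other hand $\log\int\e^{-\varphi_k}\,\rmd z-a_k$ is bounded from below by \eqref{eq:lower}. So $(a_k)$ is bounded, and \eqref{eq:growth} shows by dominated convergence that $\int\e^{-\varphi_k}\,\rmd z\to\int\e^{-\varphi}\,\rmd z$.

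The relative entropy is weakly lower semicontinuous. The map $(\rho,\varphi)\mapsto\int\varphi^*\,\rmd\rho$ is lower semicontinuous as well. Indeed, for a dense sequence $z_1=0,z_2,\dots$ in $\R^n$ it is the increasing limit of the continuous maps $\int\max_{j\le m}(\ip{x}{z_j}-\varphi(z_j))\,\rmd\rho(x)$. Thus $(\rho,\varphi)$ is a maximizer.
\end{proof}

\begin{proposition}\label{prop:twisted}
If $(\rho,\varphi)$ is a maximizer of $J$, then $\rho$ is $\varepsilon$-twisted with moment potential $\varphi$. In the case $\cC=\cC_0$ we have, with $\psi=\varphi^*$,
\[
	\rho=M^{-1}\e^{-\varepsilon\psi}\mu,\qquad M:=\int\e^{-\varepsilon\psi}\,\rmd\mu\ge\e^{-(C_0+1)\varepsilon n}.
\]
\end{proposition}

\begin{proof}
First we vary $\varphi$. Let $\chi$ be even, continuous and bounded, and put $g_t=\psi+t\chi$. The function $g_t^*-g_t^*(0)$ belongs to $\Phi$, and its Legendre transform is at most $g_t+g_t^*(0)$. By maximality of $\varphi$, the function
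\[
	t\mapsto-t\int\chi\,\rmd\rho+\log\int\e^{-g_t^*}\,\rmd z
\]
is maximal at $t=0$. If $\varphi$ is differentiable at $z$, then the upper semicontinuous function $\ip{\cdot}{z}-\psi$ has the unique maximizer $\nabla\varphi(z)$ on the compact set $K$. The maximizers of $\ip{\cdot}{z}-g_t$ converge to this point as $t\to0$, and therefore $\partial_tg_t^*(z)|_{t=0}=-\chi(\nabla\varphi(z))$. Since $|g_t^*-\varphi|\le|t|\sup|\chi|$, we may differentiate under the integral and find
\[
	\int\chi\,\rmd\rho=\E\,\chi(\nabla\varphi(Z)),
\]
where $Z$ has density proportional to $\e^{-\varphi}$. Both $\rho$ and the law of $\nabla\varphi(Z)$ are even, so they coincide.

Now we vary $\rho$. With $\mu_\psi=M^{-1}\e^{-\varepsilon\psi}\mu$, the measure $\rho$ minimizes $H(\cdot|\mu_\psi)$ over $\cC$. If $\cC=\cC_0$, then $\rho=\mu_\psi$, which is $\varepsilon$-twisted with $U=V+\log M$. Moreover, $\varphi\ge0$ and integration by parts give
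\[
	\int\psi\,\rmd\rho=\E\bigl[\ip{Z}{\nabla\varphi(Z)}-\varphi(Z)\bigr]\le n .
\]
Hence $-\log M=H(\rho|\mu)+\varepsilon\int\psi\,\rmd\rho\le(C_0+1)\varepsilon n$.

If $\cC=\cC_\mu$, then $\rho$ is an entropy projection in the sense of Csisz\'ar \cite{Csi75}, and we determine its form by penalization. Choose even convex functions $F_1,F_2,\dots$ on $\R^n$ whose restrictions to $K$ are uniformly dense among all such restrictions. Put $d_i(\nu)=\int F_i\,\rmd\nu-\int F_i\,\rmd\mu$. Then $\nu\in\cC_0$ belongs to $\cC_\mu$ if and only if $d_i(\nu)\le0$ for all $i$. Let $\rho_m$ minimize
\[
	H(\nu|\mu_\psi)+m\sum_{i\le m}\bigl(d_i(\nu)_+\bigr)^2
\]
over $\nu\in\cC_0$. The entropy is convex and the penalty is differentiable. So $\rho_m$ also minimizes $H(\nu|\mu_\psi)+\sum_{i\le m}\lambda_id_i(\nu)$, where $\lambda_i=2m\,d_i(\rho_m)_+\ge0$. Thus $\rho_m$ is proportional to $\exp(-\sum_{i\le m}\lambda_iF_i)\mu_\psi$.

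The penalized minimum is at most $H(\rho|\mu_\psi)$. Hence all weak limit points of $(\rho_m)$ lie in $\cC_\mu$, and $\liminf_m H(\rho_m|\mu_\psi)\ge H(\rho|\mu_\psi)$. Since $\lambda_i>0$ only if $d_i(\rho_m)>0\ge d_i(\rho)$, we obtain
\begin{align*}
	H(\rho|\rho_m)&=H(\rho|\mu_\psi)-H(\rho_m|\mu_\psi)+\sum_{i\le m}\lambda_i\bigl(d_i(\rho)-d_i(\rho_m)\bigr)\\
	&\le H(\rho|\mu_\psi)-H(\rho_m|\mu_\psi)\longrightarrow0 .
\end{align*}
By Pinsker's inequality, along a subsequence the densities of $\rho_m$ converge almost everywhere to the density of $\rho$. Each of them is $\e^{-\varepsilon\psi}$ times a log-concave function supported in $\{\psi<\infty\}$, and an almost everywhere limit of log-concave functions has a log-concave version. So the density of $\rho$ is $\e^{-\varepsilon\psi-U}$ with $U$ convex.
\end{proof}

\begin{theorem}\label{thm:measures}
Let $\mu$ be an even log-concave measure on $\R^n$ and let $0<\varepsilon\le\frac12$. Then there exists an even log-concave measure $\rho$ such that:
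\begin{enumerate}[label=\textit{(\roman*)}]
\item $\rho\cx\mu$.
\item $H(\rho|\mu)\le C_0\varepsilon n$.
\item $\rho$ satisfies $\mathrm{T}(3/(2\varepsilon))$, and hence $\mathrm{IC}(24/\varepsilon)$.
\end{enumerate}
\end{theorem}

\begin{proof}
If $\mu$ has compact support, apply Lemma \ref{lem:maximizer} and Proposition \ref{prop:twisted} with $\cC=\cC_\mu$, and then Theorem \ref{thm:main}. In general let $\mu_k$ be $\mu$ conditioned on the centred ball of radius $k$, and let $\rho_k$ be the measure obtained from $\mu_k$. The second moments of $\rho_k$ are bounded by (i), so a subsequence converges weakly to an even probability measure $\rho$. Property (i) passes to the limit, since it suffices to test nonnegative convex functions. Property (ii) follows from $H(\rho_k|\mu)=H(\rho_k|\mu_k)+o(1)$ and lower semicontinuity. In particular $\rho$ has a density, and it is log-concave as a weak limit of log-concave measures. Property (iii) follows from Lemma \ref{lem:limit} below.
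\end{proof}

\begin{remark}
By (i) we have $\Lambda_\rho^*\ge\Lambda_\mu^*$ and $Z_p(\rho)\subset Z_p(\mu)$. So $\rho$ satisfies the infimum convolution inequality both with its own optimal cost and with the cost conjectured for $\mu$.
\end{remark}

\section{Optimal concentration in convex bodies}
\noindent In this section we pass from twisted measures to uniform measures. As in \cite{Kla05, Kla06} we use the convex body which Ball \cite{Bal88} associated with a log-concave function. What has to be shown is that this step preserves concentration with respect to the centroid bodies. For a symmetric convex body $L$ we write $|L|$ for its volume, $\|\cdot\|_L$ for its norm and $\lambda_L$ for the uniform probability measure on it, and we put $Z_p(L)=Z_p(\lambda_L)$.

We use two published results. Lata{\l}a and Nayar \cite{LN20} proved that for a random vector $Y$ in $\R^n$ and $p\ge2$
\begin{equation}\label{eq:LN}
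	\bigl(\E\|Y\|_{Z_p(Y)}^p\bigr)^{1/p}\le2\sqrt{\e}\,\sqrt{\frac{n+p}{p}} .
\end{equation}
Fradelizi, Madiman and Wang \cite{FMW16} proved that if $N$ has a density proportional to $\e^{-W}$ on $\R^n$ with $W$ convex, then $\log\E\,\e^{\alpha(W(N)-\E W(N))}\le n(-\alpha-\log(1-\alpha))$ for all $\alpha<1$. The right hand side is at most $n\alpha^2$ for $|\alpha|\le\frac12$, so
\begin{equation}\label{eq:FMW}
	\PP\bigl(|W(N)-\E W(N)|>t\bigr)\le2\e^{-t^2/(4n)},\quad 0\le t\le n .
\end{equation}

Let $W$ be even and convex with $W(0)=0$ and $0<\int\e^{-W}\,\rmd x<\infty$. By \cite{Bal88} the formula
\[
	\|x\|_L^{-n}=\int_0^\infty nr^{n-1}\e^{-W(rx)}\,\rmd r
\]
defines a symmetric convex body $L=L(W)$. Integration in polar coordinates shows that $|L|=\int\e^{-W}\,\rmd x$.

\begin{proposition}\label{prop:radial}
Let $L=L(W)$ and let $N$ have density $\e^{-W}/|L|$. There are a number $r_0>0$ and a coupling of $\widetilde N=N/r_0$ with $Y\sim\lambda_L$ such that, for all $2\le p\le n/16$,
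\[
	\PP\bigl(\widetilde N-Y\notin C_1Z_p(L)\bigr)\le\tfrac12\e^{-p}\qquad\text{and}\qquad Z_p(\widetilde N)\subset C_2Z_p(L).
\]
\end{proposition}

\begin{proof}
Put $R=\|N\|_L$ and $\Theta=N/R$. By the definition of $L$, the vector $\Theta$ is distributed according to the cone measure of $L$, and given $\Theta=\theta$ the radius $R$ has density $nr^{n-1}\e^{-W(r\theta)}$. Let $E$ be an independent standard exponential random variable. Then $Y=\e^{-E/n}\Theta$ is uniform on $L$. With $r_0=\exp(\E W(N)/n)$ and $\Delta=W(N)-n\log R$ we have
\[
	\widetilde N=\e^{\xi/n}\,Y,\qquad \xi=W(N)-\E W(N)-\Delta+E .
\]
By Lemma \ref{lem:ray} below, $\Delta\ge0$ and $\E\,\e^{\Delta/2}\le\sqrt{12n}$. Together with \eqref{eq:LN}, \eqref{eq:FMW} and Markov's inequality this shows that each of the four inequalities
\begin{gather*}
	|W(N)-\E W(N)|\le4\sqrt{pn},\qquad \Delta\le6p+\log(12n),\\
	E\le3p,\qquad \|Y\|_{Z_p(L)}\le2\e^{7/2}\sqrt{(n+p)/p}
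\end{gather*}
fails with probability at most $\e^{-3p}$. If all of them hold, then $|\xi|\le C\sqrt{pn}$. Since $p\le n$, the factor $|\e^{\xi/n}-1|$ is then bounded by a universal multiple of $\sqrt{p/n}$, and $\|\widetilde N-Y\|_{Z_p(L)}\le C_1$. The first assertion follows from $4\e^{-3p}\le\frac12\e^{-p}$.

Now let $\|\ip{\theta}{Y}\|_p=1$. Then $\PP(|\ip{\theta}{Y}|>2\e)\le\frac14\e^{-p}$, and so $\PP(|\ip{\theta}{\widetilde N}|>C_1+2\e)\le\e^{-p}$. Lemma \ref{lem:tails} gives $\|\ip{\theta}{\widetilde N}\|_p\le2(C_1+2\e)$.
\end{proof}

\begin{theorem}\label{thm:bodies}
There is a universal constant $C$ with the following property. For every symmetric convex body $K\subset\R^n$ and every $0<\delta<1$ there exists a symmetric convex body $L\subset K$ with $|L|\ge(1-\delta)^n|K|$ such that
\[
	\lambda_L\Bigl(A+\frac{C}{\delta}Z_p(L)\Bigr)\ge1-\e^{-p}
\]
for all $p\ge2$ and all Borel sets $A$ with $\lambda_L(A)\ge\frac12$.
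\end{theorem}

\begin{proof}
Apply Proposition \ref{prop:twisted} with $\mu=\lambda_K$, $\cC=\cC_0$ and $\varepsilon=\delta/(C_0+1)$. The resulting $\varepsilon$-twisted measure has a density proportional to $\e^{-W}$ with $W=\varepsilon\psi$. Here $W(0)=0$ and $\e^{-W}\le\mathbf 1_K$. Thus $L=L(W)$ is contained in $K$, and
\[
	|L|=M|K|\ge\e^{-\delta n}|K|\ge(1-\delta)^n|K| .
\]

Suppose first that $p>n/16$. By \eqref{eq:LN} we have $\lambda_L(C_3Z_p(L))\ge1-\e^{-p}>\frac12$. Hence $A$ meets $C_3Z_p(L)$, so $A+2C_3Z_p(L)$ contains $C_3Z_p(L)$, and the assertion holds.

Now let $2\le p\le n/16$ and take $\widetilde N$ and $Y$ from Proposition \ref{prop:radial}. By Theorem \ref{thm:main} and scaling, the law of $\widetilde N$ satisfies $\mathrm{T}(\kappa)$ with $\kappa=3/(2\varepsilon)$. Put $\beta=2C_1+128\e\kappa C_2$, so that $\beta\le C/\delta$. Assume that the complement of $A+\beta Z_p(L)$ has $\lambda_L$-measure greater than $\e^{-p}$. Choose a compact subset $B$ of this complement with $\lambda_L(B)\ge\e^{-p}$, and a compact $A_0\subset A$ with $\lambda_L(A_0)\ge\frac25$. By Proposition \ref{prop:radial},
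\[
	\PP\bigl(\widetilde N\in A_0+C_1Z_p(L)\bigr)\ge\tfrac14,\qquad \PP\bigl(\widetilde N\in B+C_1Z_p(L)\bigr)\ge\tfrac12\e^{-p}.
\]
The product of these probabilities is at least $\e^{-3p}$. By Lemma \ref{lem:TtoIC}\,(ii) and the inclusion $Z_p(\widetilde N)\subset C_2Z_p(L)$, the set $B$ meets $A_0+\beta Z_p(L)$. This is a contradiction.
\end{proof}

\begin{corollary}
Let $L$ be as in Theorem \ref{thm:bodies} and $Y\sim\lambda_L$. Let $f$ be $1$-Lipschitz with respect to an arbitrary norm $\|\cdot\|$ on $\R^n$, and let $m$ be a median of $f(Y)$. Then
\[
	\|f(Y)-m\|_p\le\frac{C_4}{\delta}\,\sigma_p,\qquad \sigma_p=\sup_{\|\theta\|_*\le1}\|\ip{\theta}{Y}\|_p,\quad p\ge2 .
\]
\end{corollary}

\begin{proof}
For $t\ge1$, Lemma \ref{lem:tails} gives $\sigma_{tp}\le2\e t\sigma_p$. The norm is at most $\sigma_{tp}$ on $Z_{tp}(L)$. Theorem \ref{thm:bodies}, applied to $\{f\le m\}$ and $\{f\ge m\}$, therefore yields
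\[
	\PP\bigl(|f(Y)-m|>2\e Ct\sigma_p/\delta\bigr)\le2\e^{-tp},\quad t\ge1 .
\]
Integration of this bound completes the proof.
\end{proof}

\section*{Outlook}
\noindent Our results do not give the infimum convolution conjecture for $\mu$ itself. The constant in Theorem \ref{thm:main} grows like $1/\varepsilon$, and a bound of order $\varepsilon n$ on the relative entropy does not transfer concentration at levels $p\ll\varepsilon n$. Two questions remain. The first is whether the measure in Theorem \ref{thm:measures} can be chosen such that $Z_p(\mu)\subset CZ_p(\rho)$ for all $p$. The second concerns Lemma \ref{lem:entropy}, where we discard the gain that comes from the Jacobian of the interpolation. For a uniform measure the potential is constant on the support, so an argument along these lines with $\varepsilon=0$ would have to use this gain.

\appendix

\section{Estimates for log-concave measures}
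\noindent This part collects three elementary facts used above. They rest on the following observation. If a nonnegative random variable has a log-concave density, then its survival function $\overline F$ is log-concave and $\overline F(0)=1$. Hence
\begin{equation}\label{eq:survival}
	\overline F(ta)\le\overline F(a)^t,\quad a>0,\ t\ge1 .
\end{equation}

\begin{lemma}\label{lem:tails}
Let $\xi$ be a real random variable with an even log-concave density, let $p\ge2$, and suppose $\PP(|\xi|>a)\le\e^{-p}$. Then
\[
	\|\xi\|_p\le2a\qquad\text{and}\qquad\E\exp\bigl(p|\xi|/(2a)\bigr)\le\e^p .
\]
Consequently $\|\xi\|_{tp}\le2\e t\|\xi\|_p$ for $t\ge1$, and $\{\Lambda_\rho^*\le3p\}\subset8\e Z_p(\rho)$ for every even log-concave measure $\rho$.
\end{lemma}

\begin{proof}
By \eqref{eq:survival} we have $\PP(|\xi|>ta)\le\e^{-tp}$ for $t\ge1$. Thus
\begin{align*}
	\E|\xi/a|^p&\le1+\int_1^\infty pt^{p-1}\e^{-tp}\,\rmd t\le1+\frac{\Gamma(p+1)}{p^p}\le2,\\
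	\E\,\e^{p|\xi|/(2a)}&\le\e^{p/2}+\int_1^\infty\frac p2\,\e^{-tp/2}\,\rmd t=\e^{p/2}+\e^{-p/2}\le\e^p .
\end{align*}
By Markov's inequality we may take $a=\e\|\xi\|_p$. The first estimate, applied with $(ta,tp)$ in place of $(a,p)$, then gives the comparison of moments. For the last assertion let $N\sim\rho$, $\theta\neq0$ and $\xi=\ip{\theta}{N}$. If $\Lambda_\rho^*(w)\le3p$, then
\[
	\frac{p}{2a}\ip{\theta}{w}\le\Lambda_\rho^*(w)+\Lambda_\rho\Bigl(\frac{p\theta}{2a}\Bigr)\le4p,
\]
that is $\ip{\theta}{w}\le8\e\|\xi\|_p$.
\end{proof}

\begin{lemma}\label{lem:limit}
Let $\rho_k$ and $\rho$ be even log-concave measures with $\rho_k\to\rho$ weakly. If every $\rho_k$ satisfies $\mathrm{T}(\kappa)$, then so does $\rho$.
\end{lemma}

\begin{proof}
Let $\theta\neq0$ lie in the interior $\Omega$ of $\{\Lambda_\rho<\infty\}$. There are $\gamma>1$ and $a>0$ with $\rho(|\ip{\theta}{\cdot}|\ge a)<\e^{-\gamma a}$, and the same inequality holds for $\rho_k$ when $k$ is large. By \eqref{eq:survival} we then have $\rho_k(|\ip{\theta}{\cdot}|>t)\le\e^{-\gamma t}$ for $t\ge a$. Uniform integrability gives $\Lambda_{\rho_k}(\theta)\to\Lambda_\rho(\theta)$.

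Let $\theta_1=0,\theta_2,\dots$ be dense in $\Omega$ and put $c_m(w)=\max_{j\le m}(\ip{\theta_j}{w/16}-\Lambda_\rho(\theta_j))$. For fixed $m$ we have $c_m\le\Lambda_{\rho_k}^*(\cdot/16)+o(1)$ uniformly as $k\to\infty$. Let $f,g$ be bounded and Lipschitz with $g(y)-f(x)\le c_m(y-x)$. As in the proof of Lemma \ref{lem:TtoIC},
\[
	\int\e^{g/\kappa}\,\rmd\rho_k\int\e^{-f/\kappa}\,\rmd\rho_k\le1+o(1).
\]
Let $k\to\infty$. The variational formula for the entropy and Kantorovich duality give $\cT_{c_m}(\nu_0,\nu_1)\le\kappa(H(\nu_0|\rho)+H(\nu_1|\rho))$. Finally, the continuous costs $c_m$ increase to $\Lambda_\rho^*(\cdot/16)$. By monotone convergence, a weak limit point of the optimal couplings satisfies the same bound for this cost.
\end{proof}

\begin{lemma}\label{lem:ray}
Let $w\colon[0,\infty)\to[0,\infty]$ be convex with $w(0)=0$, and suppose that $nr^{n-1}\e^{-w(r)}$ is the density of a random variable $R$. Then $\Delta=w(R)-n\log R$ satisfies $\Delta\ge0$ and $\E\,\e^{\Delta/2}\le\sqrt{12n}$.
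\end{lemma}

\begin{proof}
Since $w$ is nondecreasing, $r^n\e^{-w(r)}\le\int_0^rns^{n-1}\e^{-w(s)}\,\rmd s\le1$. This shows $\Delta\ge0$.

The variable $\log R$ has the log-concave density $q(y)=n\exp(ny-w(\e^y))$, and $q(\log R)=n\e^{-\Delta}$. If $m$ is the median of $R$, then \eqref{eq:survival} gives $\PP(m<R\le2m)\ge\frac14$. Hence $q(y_0)\ge1/(4\log2)>\frac13$ for some $y_0$. Integrating the inequality $\sqrt{q(y)q(y_0)}\le q((y+y_0)/2)$, we find $\int\sqrt q\,\rmd y\le2\sqrt3$. Thus $\E\,\e^{\Delta/2}=\sqrt n\int\sqrt q\,\rmd y\le\sqrt{12n}$.
\end{proof}

\end{document}
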